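\documentclass{article}

\usepackage[hmargin=3.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{hyp*}{Hypothesis}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\ev}{ev}

\title{On obstructing contact regions of confoliations \\ without entering the filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gironella and Yu proved that a geodesible tame c-symplectic confoliation on a closed connected manifold $M$ has no contact point, provided that it has a suitable characteristic leaf $\bS^2\times X$ and bounds a semi-positive weak semi-filling or cobordism.
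We give a simpler proof, in which the pseudo-holomorphic spheres are counted in the band $(-1,1)\times M$.
Stokes' theorem replaces the maximum principle, and transversality comes from an unconstrained perturbation.
The filling or cobordism only serves to provide a closed $2$-form on $M$, so the statement also becomes more general.
\end{abstract}


\section{Introduction}
\label{sec:intro}

Confoliations were introduced by Eliashberg and Thurston \cite{ET} as a common generalization of foliations and contact structures on $3$-manifolds.
A confoliation may be integrable in one region and contact in another, but a single tangent sphere excludes this: it forces the confoliation to be the product foliation of $\bS^1\times\bS^2$ \cite[Proposition 1.3.9]{ET}.
In higher dimensions, Cardona and Gironella \cite{CG} endowed confoliations with symplectic data that make them accessible to pseudo-holomorphic curves.
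In that framework, Gironella and Yu \cite{GY} showed that a leaf ruled by symplectic spheres again excludes contact regions.
The purpose of this note is to give a simpler proof of their theorem.

\medskip

We first recall the terminology, in the form used in \cite{GY}.
Let $\eta=\ker\alpha$ be a cooriented hyperplane field on an oriented manifold $M$ of dimension $2n+1$.
Its \textbf{characteristic foliation} is $\cK:=\ker(\d\alpha\vert_\eta)$.
The rank of $\cK$ is even and may vary from point to point.
The \textbf{contact points} are those where $\cK$ is zero, and they form an open set.

A \textbf{c-symplectic confoliation} is given by such an $\eta$, with $\alpha\wedge\d\alpha^n\geq0$, and by a $2$-form $\mu$ on $\eta$ such that $\mu\vert_{\cK}$ and all the forms $\mu+s\,\d\alpha\vert_\eta$, $s\geq 0$, are non-degenerate.
It is \textbf{geodesible} if $\alpha$ can be chosen so that some vector field $R$ satisfies
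\begin{equation}
\label{eqn:geodesible}
\alpha(R)=1\,,\qquad \iota_R\d\alpha=0\,.
\end{equation}
It is \textbf{tame} if $\eta$ has a complex structure $I$ that is tamed by $\mu$ and satisfies
\begin{equation}
\label{eqn:tame}
\d\alpha(v,Iv)\geq0 \ \text{ for all } v\in\eta\,,\quad\text{with equality exactly when } v\in\cK\,.
\end{equation}
If $M$ is a \textbf{weakly convex} boundary component of a symplectic manifold $(W,\Omega)$, then by definition $\Omega\vert_{\cK}=f\mu\vert_{\cK}$ for a positive function $f$, and both $\Omega\vert_\eta$ and the forms in the open cone spanned by $\Omega\vert_\eta$, $\mu$, $\d\alpha\vert_\eta$ are non-degenerate on $\eta$.
Finally, a symplectic manifold $(W^{2n+2},\Omega)$ is \textbf{semi-positive} if no spherical homology class $B$ has $\Omega(B)>0$ and $2-n\leq c_1(B)<0$.

\subsection{The obstruction}

The theorem of Gironella and Yu assumes one of the following.

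\begin{hyp*}[WeakSemiFill]
$M$ is a weakly convex boundary component of a semi-positive weak semi-filling $(W,\Omega)$.
\end{hyp*}

\begin{hyp*}[CobordSHS]
$M$ is the weakly convex boundary of a semi-positive cobordism $(W,\Omega)$, whose strong concave boundary is a stable Hamiltonian manifold with no contractible closed Reeb orbit.
\end{hyp*}

\begin{thm}[{\cite[Theorem 1]{GY}}]
\label{thm:main}
Consider a geodesible tame c-symplectic confoliation $(\eta,\mu)$ on a closed connected manifold $M^{2n+1}$, satisfying \emph{(WeakSemiFill)} or \emph{(CobordSHS)}.
Suppose that $M$ contains a closed submanifold $L^{2k}$, $1\leq k\leq n$, with trivial normal bundle and with the following properties.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $TL\subset\cK\vert_L$, and near $L$ the foliation $\cK$ has constant rank $2k$ and trivial holonomy.
\item $(L,\mu\vert_L)\cong(\bS^2\times X,\omega_{\bS^2}+\omega_X)$, where $\omega_{\bS^2}$ is an area form and $(X,\omega_X)$ is a closed connected symplectically aspherical manifold. The class of the $\bS^2$-factor is primitive in $W$.
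\end{enumerate}
Then $\cK$ has rank at least $2$ at every point of $M$.
\end{thm}

We obtain it from the following statement, in which $W$ does not appear.

\begin{thm}
\label{thm:intrinsic}
Let $\eta=\ker\alpha$ be a hyperplane field on a closed connected manifold $M^{2n+1}$, with a vector field $R$ satisfying \eqref{eqn:geodesible} and a complex structure $I$ satisfying \eqref{eqn:tame}.
Write $c_1=c_1(\eta,I)$.
Let $\omega$ be a closed $2$-form on $M$, and assume that:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\omega(v,Iv)>0$ for all non-zero $v\in\cK$;
\item no spherical class $B\in H_2(M;\bZ)$ has $\omega(B)>0$ and $2-n\leq c_1(B)<0$;
\item $\cK$ has constant rank near a closed leaf $L\cong\bS^2\times X$ with trivial holonomy, and $\omega\vert_L=f\cdot(\omega_{\bS^2}+\omega_X)$, where $f$ is a positive function, $\omega_{\bS^2}$ is an area form, and $\omega_X$ is a symplectic form that vanishes on $\pi_2(X)$.
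\end{enumerate}
Then $\eta$ has no contact point.
\end{thm}

\begin{rmk}
Condition (ii) is empty when $\dim M\leq5$.
The primitivity of the $\bS^2$-factor and the condition on Reeb orbits are not used in our proof of Theorem~\ref{thm:main}.
Both theorems are statements about the connected manifold $M$.
In \cite[Section 7.5]{GY} the conclusion is also applied to a different boundary component of a semi-filling; that variant is not part of Theorem~\ref{thm:main} and is not considered here.
\end{rmk}

\subsection{The method and its relation to earlier work}

Like the proof in \cite{GY}, ours counts spheres along a path, finding one at a point of $L$ and none at a contact point.
This kind of argument goes back to Gromov \cite{Gro} and McDuff \cite{McD}, and the dimension count that excludes bubbling is the usual one for semi-positive manifolds \cite[Chapter 6]{MS}.

The simplification lies in where the spheres are counted.
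In \cite[Sections 3 and 4]{GY} they move through all of $W$, and the almost complex structure is kept fixed on a collar so that a maximum principle holds.
Genericity is then available only outside the collar, and the regularity of spheres and bubbles that meet the collar is established case by case.
That proof also needs normal forms, an interpolation result and the weak maximum principle from \cite{CG}, as well as a hypothesis controlling the concave boundary.

We take the path next to the slice $\{0\}\times M$ of $\bR\times M$.
For a suitable $J$, Stokes' theorem puts every $J$-sphere in a slice.
By Gromov compactness, for \emph{any} nearby $J'$ the spheres that meet the path stay close to $\{0\}\times M$.
So we may choose $J'$ generic on the whole band, and no curve we count comes near a boundary.

The idea of confining curves for one special $J$, and then counting the nearby curves for a generic one, is borrowed from the local Gromov--Witten invariants of Lee and Parker \cite{LP}; see also McLean \cite{McL}.
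Adding a large multiple of $\d\alpha$ to obtain a taming form is familiar from \cite{MNW,CG}.
The interpolation in Lemma~\ref{lem:model} is a constant rank version of \cite[Proposition A.1]{CG}, and we prove it directly.
No result of \cite{GY} or \cite{CG} is used.

\paragraph*{Outline.}
Section~\ref{sec:prelim} reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:intrinsic} and states the textbook results we need.
Section~\ref{sec:spheres} constructs $J$ and describes its spheres.
Section~\ref{sec:proof} contains the count.


\section{Preliminaries}
\label{sec:prelim}

\subsection{From the filling to a closed $2$-form}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:intrinsic}]
Set $\omega:=\Omega\vert_M$, and take $\alpha$, $R$, $I$ from the definitions of geodesible and tame.
The quantity $\d\alpha(v,Iv)$ does not change when $v$ is replaced by $Iv$, so \eqref{eqn:tame} gives $I\cK=\cK$.
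Conditions (i) and (iii) now follow from $\omega\vert_{\cK}=f\mu\vert_{\cK}$ and from the assumptions on $L$.

The forms $(1-s)\,\Omega\vert_\eta+s\,(\mu+\d\alpha\vert_\eta)$, $s\in[0,1]$, are non-degenerate, and the last one tames $I$.
Hence $c_1(\eta,\Omega\vert_\eta)=c_1(\eta,I)$.
The $\Omega$-orthogonal complement of $\eta$ in $TW\vert_M$ is a symplectic plane bundle.
It meets $TM$ in a line bundle isomorphic to $TM/\eta$, so it has a nowhere vanishing section and is trivial.
Thus $c_1(TW)\vert_M=c_1(\eta,I)$, and (ii) follows from the semi-positivity of $W$.
\end{proof}

\subsection{Standard facts on pseudo-holomorphic spheres}
\label{sec:facts}

A \textbf{$J$-sphere} is a non-constant $J$-holomorphic map from $(\bS^2,i)=\bC P^1$.
It is not constant on any open set, and it is a cover of a simple $J$-sphere \cite[Sections 2.3 and 2.5]{MS}.
A \textbf{marked} $J$-sphere is a pair $(u,z)$ with $z\in\bS^2$, and we write $[u,z]$ for its class modulo reparametrization.
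By a \textbf{nodal} $J$-sphere we mean a finite non-empty list of $J$-spheres, its components, whose images have connected union.
Its homology class is the sum of the classes of the components.

Let $(V^{2n+2},\sigma)$ be a symplectic manifold without boundary, $U\subset V$ an open set with compact closure, and $J$ a $\sigma$-tame almost complex structure.
Almost complex structures are given the $C^\infty_{\mathrm{loc}}$-topology.

\medskip
\noindent\textbf{Compactness} \cite[Theorems 5.2.2 and 5.3.1]{MS}.
Let $J_\nu\to J$, and let $u_\nu$ be $J_\nu$-spheres in $U$ in a fixed homology class $A$.
Then the images of a subsequence converge, in the Hausdorff sense, to the image of a nodal $J$-sphere in $\overline U$ of class $A$.
If the limit has only one component, the subsequence converges to it in $C^\infty$ after reparametrization.

\medskip
\noindent\textbf{Transversality} \cite[Theorems 3.1.6 and 6.2.6]{MS}.
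There are $\sigma$-tame structures $J'$ arbitrarily close to $J$ such that, for all $B,B'\in H_2(V;\bZ)$, the following spaces are second countable smooth manifolds after dividing by reparametrizations.
\begin{itemize}
\item The space of simple $J'$-spheres in $U$ of class $B$. It has dimension $2n-4+2c_1(B)$, and is empty if this number is negative.
\item The space $\cM(B)$ of marked simple $J'$-spheres in $U$ of class $B$. It has dimension $2n-2+2c_1(B)$.
\item The space $\cM(B,B')$ of pairs of simple $J'$-spheres in $U$, of classes $B$ and $B'$ and with different images, joined at a node, with a marked point on the first sphere distinct from the node. It has dimension $2n-4+2c_1(B)+2c_1(B')$.
\end{itemize}
On the last two spaces, evaluation at the marked point is a smooth map $\ev$ to $V$.

\medskip
In \cite{MS} these results are written for a compact target.
Their proofs take place in a neighborhood of a compact set containing the curves, which here is $\overline U$.


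\section{Pseudo-holomorphic spheres in $\bR\times M$}
\label{sec:spheres}

From now on we are in the setting of Theorem~\ref{thm:intrinsic}.
We pull back $\alpha$, $\omega$, $\eta$ and $\cK$ to $\bR_t\times M$, and we identify $L$ with $\{0\}\times L$.
The sphere factor of $L$ is oriented by $\omega_{\bS^2}$.

\subsection{Adapted almost complex structures}

Consider the exact form
\[
\theta:=\d(e^t\alpha)=e^t(\d t\wedge\alpha+\d\alpha)\,.
\]
By \eqref{eqn:geodesible}, the splitting $\langle\partial_t,R\rangle\oplus\eta$ is $\theta$-orthogonal, and so $\ker\theta=\cK$.
Call an almost complex structure $J$ on $\bR\times M$ \textbf{adapted} if
\begin{enumerate}[label=(A\arabic*),leftmargin=3.5em]
\item $\theta(v,Jv)\geq0$ for all $v$, with equality exactly when $v\in\cK$;
\item $\omega(v,Jv)>0$ for all non-zero $v\in\cK$.
\end{enumerate}
By \eqref{eqn:tame} and (i), the structure $J_0$ defined by $J_0\partial_t=R$ and $J_0\vert_\eta=I$ is adapted.

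\begin{lem}
\label{lem:stokes}
If $J$ is adapted, every $J$-sphere is tangent to $\cK$. Consequently:
\begin{enumerate}[label=\emph{(\alph*)}]
\item every nodal $J$-sphere lies in a slice $\{t\}\times M$;
\item a nodal $J$-sphere that meets $L$ lies in $L$;
\item if $p\in M$ is a contact point, no $J$-sphere passes through $(0,p)$.
\end{enumerate}
\end{lem}

\begin{proof}
In any holomorphic coordinate $x+iy$ we have $u^*\theta=\theta(\partial_xu,J\partial_xu)\,\d x\wedge\d y\geq0$.
Since $\int_{\bS^2}u^*\theta=0$ by Stokes' theorem, (A1) shows that $\d u$ takes values in $\cK$.

Part (a) follows because $\d t$ vanishes on $\cK$.
For (b), the set $u^{-1}(L)$ is closed, and it is open because $\cK$ is a regular foliation near its leaf $L$.
So a component that meets $L$ lies in $L$, and we conclude by connectedness.
For (c), $\cK$ is zero near $(0,p)$, so a $J$-sphere through this point would be constant on an open set.
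\end{proof}

\subsection{The product model near $L$}

\begin{lem}
\label{lem:model}
There is an adapted $J$, homotopic to $J_0$, with the following property.
On a neighborhood $\bS^2\times X\times D$ of $L=\bS^2\times X\times\{0\}$ in $\bR\times M$, where $D$ is an open ball, $J$ is a product $i\oplus J_X\oplus J_D$ with $J_X$ tamed by $\omega_X$.
\end{lem}

\begin{proof}
By local Reeb stability \cite[Theorem 2.4.1]{CC}, a compact leaf with trivial holonomy has a neighborhood foliated as a product.
So $L$ has a neighborhood $L\times D$ in $\bR\times M$ in which the leaves of $\cK$ are the sets $L\times\{y\}$.
There $\theta$ is closed with kernel $TL$, hence it is the pullback of a symplectic form $\theta_D$ on $D$.
Choose $J_X$ tamed by $\omega_X$ and $J_D$ tamed by $\theta_D$.
The product $J_1:=i\oplus J_X\oplus J_D$ satisfies (A1).
By (iii) it satisfies (A2) along $L$, hence on $L\times D$ after shrinking $D$.

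It remains to join $J_1$ to $J_0$.
Condition (A1) forces $J\cK=\cK$, because $\theta(v,Jv)$ is unchanged under $v\mapsto Jv$.
So at a point of $L\times D$, the adapted complex structures on $TL\oplus TD$ are exactly the matrices
\[
\begin{pmatrix}P&S\\0&Q\end{pmatrix},\qquad PS+SQ=0\,,
\]
where $P$ and $Q$ are complex structures tamed by $\omega\vert_{TL}$ and $\theta_D$ respectively.
The tame complex structures on a symplectic vector space form a contractible space \cite[Section 2.5]{MSintro}, and the possible $S$ form a vector bundle over the space of pairs $(P,Q)$.
Thus $J_0$ and $J_1$ are sections of a bundle over $L\times D$ with contractible fibers, and they are joined by a smooth path $(J_s)_{s\in[0,1]}$ of adapted structures.
Let $\chi\colon L\times D\to[0,1]$ be a compactly supported cut-off function equal to $1$ near $L$.
Define $J$ to be $J_{\chi(q)}$ at $q\in L\times D$ and $J_0$ elsewhere, and shrink $D$ once more.
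\end{proof}

We fix this $J$, and a point $q_0=(z_0,x_0,0)\in L$.
Let $u_0(z):=(z,x_0,0)$, and let $A$ be its class in $H_2(\bR\times M;\bZ)=H_2(M;\bZ)$.
As $J$ is homotopic to $J_0$, its first Chern class is $c_1$.
We have $\omega(A)>0$, and $c_1(A)=2$ because $u_0^*T(\bR\times M)=T\bS^2\oplus\bC^n$.

\begin{lem}
\label{lem:unique}
Up to reparametrization, $u_0$ is the only nodal $J$-sphere of class $A$ through $q_0$.
Moreover, for every $(J',q)$ close to $(J,q_0)$, there is exactly one marked $J'$-sphere $[u,z]$ close to $[u_0,z_0]$ with $u(z)=q$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:stokes}(b), such a nodal sphere lies in $L$.
Since $\omega_X$ vanishes on $\pi_2(X)$ and tames $J_X$, each component has constant projection to $X$.
It therefore covers some $\bS^2\times\{x\}$ with a degree $d\geq1$, and has class $dA$.
As $\omega(A)>0$, these degrees add up to $1$.
This proves the first claim.

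Since $J$ is a product, the linearization of $\bar\partial_J$ at $u_0$ is the standard Cauchy--Riemann operator on $T\bS^2\oplus\bC^n$.
It is onto, and its kernel is spanned by the holomorphic vector fields on $\bS^2$ and the constant sections of $\bC^n$.
Hence the system $\bar\partial_Ju=0$, $u(z)=q_0$ has surjective linearization at $(u_0,z_0)$, with kernel given by the infinitesimal reparametrizations.
The second claim follows from the implicit function theorem.
\end{proof}

\subsection{A taming form on a band}

For $C$ large, the closed form $\sigma:=\omega+C\theta$ tames $J$ on $[-2,2]\times M$.
Indeed, the sets
\[
\{\,v\mid \omega(v,Jv)+C\,\theta(v,Jv)>0\,\}
\]
are open in the compact unit sphere bundle over $[-2,2]\times M$, and by (A1) and (A2) they increase with $C$ and cover it.
We fix such a $C$.
The results of Section~\ref{sec:facts} then apply to the symplectic form $\sigma$, which is cohomologous to $\omega$, with
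\[
V:=(-2,2)\times M\,,\qquad U:=(-1,1)\times M\,.
\]


\section{Absence of contact points}
\label{sec:proof}

We now prove Theorem~\ref{thm:intrinsic}.
Suppose for contradiction that $p\in M$ is a contact point, and put $q_1:=(0,p)$.

\subsection{Spheres for nearby almost complex structures}

\begin{lem}
\label{lem:nearby}
There are a band $O=(-\epsilon,\epsilon)\times M\subset U$ and open neighborhoods $O_0,O_1\subset O$ of $q_0,q_1$ such that, for every $J'$ close enough to $J$, the marked $J'$-spheres $[u,z]$ in $U$ of class $A$ have the following properties.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $u(z)\in O$, then $|t\circ u|<\frac12$.
\item None of them has $u(z)\in O_1$.
\item For each $q\in O_0$ exactly one of them has $u(z)=q$, and it is embedded.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J_\nu\to J$, and let $(u_\nu,z_\nu)$ be marked $J_\nu$-spheres in $U$ of class $A$ such that $u_\nu(z_\nu)$ converges to a point $q\in\{0\}\times M$.
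After passing to a subsequence, $u_\nu$ converges to a nodal $J$-sphere of class $A$ through $q$.

By Lemma~\ref{lem:stokes}(a) the limit lies in $\{0\}\times M$, so $\max|t\circ u_\nu|\to0$.
Hence there is no sequence of counterexamples to (a) with $\epsilon\to0$ and $J'\to J$, which proves (a).
In the same way (b) holds, since $q\neq q_1$ by Lemma~\ref{lem:stokes}(c).

If $q=q_0$, the limit is $u_0$ by Lemma~\ref{lem:unique}.
After reparametrization we then have $u_\nu\to u_0$ in $C^\infty$, and $z_\nu\to z_0$ because $u_0$ is injective.
So, for $O_0$ small and $J'$ close to $J$, every $[u,z]$ with $u(z)\in O_0$ is close to $[u_0,z_0]$, and in particular embedded.
Now (c) follows from the second claim of Lemma~\ref{lem:unique}.
\end{proof}

\subsection{The count along a path}

Fix a $J'$ satisfying both Lemma~\ref{lem:nearby} and the transversality statement of Section~\ref{sec:facts}.
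If $B$ is the class of a simple $J'$-sphere in $U$, then $\omega(B)=\sigma(B)>0$ and $2n-4+2c_1(B)\geq0$.
Condition (ii) therefore gives
\begin{equation}
\label{eqn:nonneg}
c_1(B)\geq0\,.
\end{equation}
Define
\[
Z:=\bigcup_{c_1(B)\leq1}\ev\bigl(\cM(B)\bigr)\ \cup\bigcup_{c_1(B)+c_1(B')\leq2}\ev\bigl(\cM(B,B')\bigr)\,.
\]
This is a countable union of smooth images of manifolds of dimension at most $2n=\dim V-2$, whereas $\dim\cM(A)=\dim V$.
The band $O$ is connected.
By Sard's theorem, a generic smooth path $\gamma\colon[0,1]\to O$ from $O_0$ to $O_1$ avoids $Z$, is transverse to $\ev\colon\cM(A)\to V$, and has regular values of this map as its endpoints.
For such a path,
\[
\cM_\gamma:=\bigl\{\,(s,[u,z])\in[0,1]\times\cM(A)\ \big|\ u(z)=\gamma(s)\,\bigr\}
\]
is a $1$-manifold whose boundary consists of its points with $s\in\{0,1\}$.
By Lemma~\ref{lem:nearby}(b) and (c), it has exactly one boundary point.

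\begin{lem}
\label{lem:compact}
$\cM_\gamma$ is compact.
\end{lem}

\begin{proof}
Take a sequence $(s_\nu,[u_\nu,z_\nu])$ in $\cM_\gamma$.
After passing to a subsequence, $s_\nu\to s$ and $u_\nu$ converges to a nodal $J'$-sphere of class $A$ through $\gamma(s)$.
By Lemma~\ref{lem:nearby}(a), the limit lies in $[-\frac12,\frac12]\times M\subset U$.
Write its components as $d_j$-fold covers of simple spheres $v_j$ of class $B_j$, for $j=1,\dots,r$, numbered so that $v_1$ passes through $\gamma(s)$.
Then
\[
\sum_{j=1}^r d_j\,c_1(B_j)=c_1(A)=2\,,
\]
and every term is non-negative by \eqref{eqn:nonneg}.

As $\gamma(s)\notin Z$, any simple $J'$-sphere in $U$ through $\gamma(s)$ has Chern number at least $2$.
Hence $c_1(B_1)=2$ and $d_1=1$.
For $j>1$ we get $c_1(B_j)=0$, so $v_j$ misses $\gamma(s)$, and in particular its image differs from that of $v_1$.
If $r>1$, then by connectedness some $v_j$ with $j>1$ meets $v_1$, necessarily at a point other than $\gamma(s)$.
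This gives $\gamma(s)\in\ev(\cM(B_1,B_j))\subset Z$, which is impossible.

So the limit is a single simple sphere in $U$.
The convergence is then smooth after reparametrization, and a subsequence of the marked points converges as well.
\end{proof}

A compact $1$-manifold cannot have exactly one boundary point.
This contradiction proves Theorem~\ref{thm:intrinsic}, and with it Theorem~\ref{thm:main}.
\hfill\qedsymbol


\end{document}
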